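\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{{\bf The Optimal List-Decoding Size of\\ Fourier-Sparse Boolean Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
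We determine, up to a constant factor in the exponent, how many Boolean functions on $\F_2^n$ with at most $k$ nonzero Fourier coefficients can lie in a Hamming ball of radius $d$. For all $n$, $k \le 2^n$ and $d \le 2^n$ with $t = dk/2^n \ge 2$, the maximum is
\[ 2^{\Theta\left( (t+\sqrt{t}\,(n-\log k)) \cdot \log (2k/t) \right)}. \]
This improves the bound $2^{O(tn\log k)}$ of Haviv and Regev (ACM Trans.\ Comput.\ Theory, 2016).

One ingredient of the proof is a bound on the dimension of the spectrum of a Boolean function modulo a subspace that carries most of its Fourier weight. As an application, we bound the number of random samples needed to learn a Fourier-sparse Boolean function to a given accuracy.
\end{abstract}

\section{Introduction}

A function $f:\F_2^n \to \R$ has a unique Fourier expansion
\[ f = \sum_{s \in \F_2^n} \hat f(s)\cdot \chi_s, \qquad \chi_s(x) = (-1)^{\langle s,x\rangle}, \]
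and it is called {\em $k$-Fourier-sparse} when at most $k$ terms of the expansion are nonzero. Fourier-sparse functions that are also {\em Boolean}, that is, $\{0,1\}$-valued, include juntas, shallow parity decision trees and indicators of affine subspaces of small co-dimension. They have been studied in learning theory~\cite{KM}, in property testing~\cite{GOSSW}, and in communication complexity, where they give the XOR functions of low rank~\cite{TWXZ}.

Booleanity places strong constraints on a sparse spectrum. Gopalan, O'Donnell, Servedio, Shpilka, and Wimmer~\cite{GOSSW} showed that all nonzero coefficients have magnitude $\Omega(1/k)$. Sanyal~\cite{Sanyal} proved that the spectrum spans a space of dimension $O(\sqrt k \log k)$. Chakraborty et al.~\cite{CMMMPS} refined this to $O(\sqrt{\delta k}\log k)$ for functions that equal $1$ on a $\delta$ fraction of the inputs.

Haviv and Regev~\cite{HR} regarded the $k$-Fourier-sparse Boolean functions as the words of a non-linear code of length $2^n$, whose minimum distance is of order $2^n/k$. They proved that a ball of radius $d$ contains $2^{O(ndk\log k/2^n)}$ codewords and derived bounds for learning and testing. They also observed that their bound is tight when $d = 2^n/k$ and $k<2^{0.9n}$ is a power of $2$. In this paper we find the order of the exponent at all larger radii.

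\subsection{Our Results}

\paragraph{List-decoding size.}
It is convenient to measure the radius in units of $2^n/k$, so we write $t = dk/2^n$. Our main result is the following.

\begin{theorem}\label{thm:upper}
Let $2 \le k \le 2^n$, $0<d\le 2^n$, and $t = dk/2^n$. Every Hamming ball of radius $d$, centered at any function $f:\F_2^n\to\R$, contains
\[ 2^{O\left( (t+\sqrt{t}\,(n-\log k)) \cdot \log (2k/t) \right)} \]
$k$-Fourier-sparse Boolean functions.
\end{theorem}

For $t<1/4$ a ball contains at most one codeword. From $t=2$ onward, the bound is attained for every choice of the parameters.

\begin{theorem}\label{thm:lower}
If in addition $t \ge 2$, then the ball of radius $d$ around the zero function contains
$2^{\Omega( (t+\sqrt{t}\,(n-\log k)) \cdot \log (2k/t) )}$
$k$-Fourier-sparse Boolean functions.
\end{theorem}

In this notation the exponent in~\cite{HR} is $tn\log k$. For $t\ge2$, the exponent in Theorem~\ref{thm:upper} is smaller by a factor of at least $\frac12\min(\sqrt t,n)\cdot\log k/\log(2k/t)$. Its two terms come from two families of codewords. The first consists of the functions of $\log k$ variables with $t$ ones. In the second, a few address bits select one of $\sqrt t$ subspaces of co-dimension $\log(k/t)$.

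\paragraph{Fourier dimension.}
For large $n$, Theorem~\ref{thm:upper} rests on the following structural result.

\begin{theorem}\label{thm:dim}
Let $F$ be a $k$-Fourier-sparse Boolean function, let $0<\delta\le1$, and let $H_0$ be a linear subspace with $\sum_{s\notin H_0}\hat F(s)^2\le\delta$. Then the spectrum of $F$ spans a space of dimension $O(\sqrt{\delta k}\cdot\log(2/\delta))$ modulo $H_0$.
\end{theorem}

Taking $H_0=\{0\}$ replaces the factor $\log k$ in the bound of~\cite{CMMMPS} by $\log(2/\delta)$, and in particular removes it from the bound of~\cite{Sanyal}. We need general $H_0$ to handle balls with arbitrary centers.

\paragraph{Learning from samples.}
Exact learning from uniform samples is by now well understood. Ye~\cite{Ye} pointed out that its sample complexity is $\Theta(nk)$, with the upper bound following from Cand\`es and Plan~\cite{CP}. For recovery of all sparse functions from a single sample set, see Burstein, Iosevich, and Krause~\cite{BIK}. Theorem~\ref{thm:upper} gives a bound for every accuracy, and it applies to any consistent hypothesis.

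\begin{corollary}\label{cor:learn}
Let $F$ be a $k$-Fourier-sparse Boolean function, where $2\le k\le 2^n$, and let $1/(4k)\le\eps\le1/2$. There is
$q = O\big((k+(n-\log k)\sqrt{k/\eps}\,)\cdot\log(1/\eps)\big)$
such that, with probability $1-2^{-\Omega(\eps q)}$, every $k$-Fourier-sparse Boolean function consistent with $q$ uniform independent samples of $F$ differs from $F$ on at most an $\eps$ fraction of the inputs.
\end{corollary}

All our arguments are information-theoretic, and we do not optimize constants.

\subsection{Overview of Proofs}

Put $\delta=d/2^n$, $\alpha=n-\log k$, and $\beta=\log(2/\delta)$. We have to describe a codeword in the ball with $O(t\beta+\sqrt t\,\alpha\beta)$ bits. We may assume that the center is a codeword. The difference $f$ between the two is then $2k$-Fourier-sparse and takes values in $\{-1,0,1\}$.

\subsubsection{Adding One Variable at a Time}

For $\alpha=O(1)$, listing the support of $f$ takes $O(t\beta)$ bits. For larger $\alpha$, split $f$ along a random hyperplane into halves $f_0$ and $f_1$. Few frequencies collide, so $|\hat f_0|=|\hat f_1|$ almost everywhere. Describing $f_1$ given $f_0$ is therefore a problem of recovering signs. We show that, up to errors that decay geometrically in $\alpha$, it costs only $O(t+\sqrt t\,n)$ bits.

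There are two ingredients. First, the support of $f_1$ is nearly covered by $O(\sqrt t)$ translates of a small set determined by $f_0$. Second, when the moduli of the Fourier coefficients are known, $\eps t$ random points of the support locate most of it inside a set that is larger by a factor of only $\mathrm{poly}(1/\eps)$. Hence later points are cheap to describe. This proves the theorem for $\alpha=O(\beta)$. The second ingredient can also be applied with $f$ and $\hat f$ exchanged, because the nonzero values of $f$ have known modulus. This extends the theorem to $n=O(\log k)$.

\subsubsection{Many Variables and the Fourier Dimension}

A random linear map into $O(\log k)$ dimensions preserves the short additive relations in the spectrum. Theorem~\ref{thm:dim} shows that $O(\sqrt t\,\beta)$ vectors suffice to lift the spectrum back. Counting through such models is familiar from Green's work on sets with small sumset~\cite{Green}.

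To prove Theorem~\ref{thm:dim} we follow~\cite{Sanyal} in growing a subspace $H$ and watching the frequencies merge modulo $H$. A greedy argument, in the spirit of~\cite{STV,TWXZ}, doubles a typical class at a cost of $O(\sqrt{\delta k})$ dimensions. Paying this price $\log k$ times gives the logarithmic loss of the earlier bounds. We show that doubling cannot be expensive at two distant times. At the later time, either the classes have large $L_1$ norm, and then further merges are cheap, or they have low dimension, and then a cheap merge is available at one of the two times. Thus only $O(\beta)$ doublings are paid in full.

\section{Preliminaries}

Logarithms are in base $2$, $\log^+=\max(\log,0)$, and all implied constants are absolute.

\subsection*{Fourier Expansion}

We write $\hat f(s)=\E_x[f(x)\chi_s(x)]$ and $\|f\|_p=(\E_x|f(x)|^p)^{1/p}$. The {\em spectrum} of $f$ is $\supp(\hat f)$. For a set $C$ of frequencies let $f_C=\sum_{s\in C}\hat f(s)\chi_s$. If $H$ is a subspace, then $f_H(x)$ is the average of $f$ over $x+H^\perp$, and
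\begin{equation}\label{eq:restrict}
f(x+y)=f_H(x)+\sum_{C\ne H}f_C(x)\cdot\chi_C(y)\qquad (y\in H^\perp).
\end{equation}
Here $C$ ranges over cosets of $H$, and $\chi_C$ is the common restriction to $H^\perp$ of the characters $\chi_s$ with $s\in C$. In particular, $|f_C|$ is constant on $x+H^\perp$.

\begin{claim}[\cite{HR}]\label{claim:dist}
Distinct $k$-Fourier-sparse functions differ on at least a $1/(2k)$ fraction of the inputs.
\end{claim}

We use Chang's inequality~\cite{Chang} in the following form.

\begin{proposition}\label{prop:chang}
If $f\neq0$ and $s_1,\dots,s_j$ are linearly independent, then
$\sum_i\hat f(s_i)^2=O\big(\|f\|_1^2\log(2\|f\|_\infty/\|f\|_1)\big)$.
\end{proposition}
\begin{proof}
By the inequalities of H\"older and Khintchine, the square root of the sum is at most $\sqrt p\,\|f\|_{p/(p-1)}\le\sqrt p\,\|f\|_1(\|f\|_\infty/\|f\|_1)^{1/p}$ for $p\ge2$. Take $p=2\log(2\|f\|_\infty/\|f\|_1)$.
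\end{proof}

\subsection*{Polynomials and Sparsification}

\begin{theorem}[A.~A.~Markov]\label{thm:markov}
If a real polynomial of degree at most $J$ is bounded in absolute value by $M$ on an interval of length $\ell$, then its derivative is bounded there by $2J^2M/\ell$.
\end{theorem}

Batson, Spielman, and Srivastava~\cite{BSS} proved that if $\sum_xv_xv_x^T$ is the identity matrix of order $m$, then some nonnegative combination of at most $4m$ of its terms has all its eigenvalues in $[1,9]$. Taking $v_x=2^{-n/2}(\chi_s(x))_{s\in S}$ gives the following.

\begin{theorem}[\cite{BSS}]\label{thm:bss}
For every $S\subseteq\F_2^n$ there are a set $\Omega$ of at most $4|S|$ points and weights $\omega_x\ge0$ with $\sum_{x\in\Omega}\omega_x\le9$, such that $\|g\|_2^2\le\sum_{x\in\Omega}\omega_xg(x)^2$ for every $g$ with spectrum in $S$.
\end{theorem}

\subsection*{Probability and Information}

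We denote entropy by $\Ent$ and mutual information by $\Inf$. The next two claims are standard.

\begin{claim}[Fano's inequality]\label{claim:fano}
Let $u$ be uniform on a finite set $\calF$. If a random variable $W$ determines a list of size at most $2^\ell$ that contains $u$ with probability at least $1/2$, then $\log|\calF|\le\ell+2\Inf(u;W)+2$.
\end{claim}
\begin{proof}
We may assume $\ell\le\log|\calF|$. Then $\Ent(u\mid W)\le1+(\ell+\log|\calF|)/2$.
\end{proof}

\begin{claim}\label{claim:small}
If $Z$ is a sum of independent mean-zero variables whose fourth moments sum to at most $\eta^4$, then $\Pr[Z\ge-2\eta]\ge1/16$.
\end{claim}
\begin{proof}
Let $V=\E Z^2$. If $V\le\eta^2$, use Chebyshev's inequality. Otherwise $\E Z^4\le3V^2+\eta^4\le4V^2$, so H\"older's inequality gives $\E\max(Z,0)=\E|Z|/2\ge\sqrt V/4$. By Cauchy--Schwarz, $\Pr[Z>0]\ge1/16$.
\end{proof}

\section{The Fourier Dimension of Fourier-Sparse Boolean Functions}

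In this section we prove Theorem~\ref{thm:dim}. Fix a $k$-Fourier-sparse Boolean function $F$ with spectrum $S$. The {\em mass} and the {\em weight} of a set $C$ are
\[ m(C)=\sum_{s\in C}|\hat F(s)|,\qquad w(C)=\sum_{s\in C}\hat F(s)^2 . \]
Note that $|F_C|\le m(C)\le\sqrt{k\,w(C)}$ and $w(S)\le1$. For a subspace $H$, an {\em $H$-class} is a coset of $H$, other than $H$ itself, that meets $S$.

Let $H\subseteq H'$ be subspaces and $s\in S\setminus H$. The {\em growth} of $s$ is $g_s(H,H')=\log\big(m(s+H')/m(s+H)\big)$ if $s\notin H'$, and is $\infty$ if $s\in H'$. The {\em gain} on a set $T\subseteq S\setminus H$ is
\[ G_T(H,H')=\sum_{s\in T}\hat F(s)^2\cdot\min\big(1,g_s(H,H')\big), \]
and we omit $T$ when $T=S\setminus H$. For $0<\eps\le1$, an $H$-class $C$ is {\em $\eps$-hit} by $H'$ if $C\subseteq H'$ or $m(C+H')\ge(1+\eps)m(C)$. In that case its frequencies have growth at least $\eps$.

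We begin by showing that a certain rate of gain is always available.

\begin{lemma}\label{lem:slow}
Suppose that $w(S\setminus H)\le\delta$ and that $T\subseteq S\setminus H$ has $w(T)\ge\delta/4>0$. Then some subspace $H'\supsetneq H$ satisfies $G_T(H,H')\ge2^{-9}\sqrt{\delta/k}\cdot\dim(H'/H)$.
\end{lemma}

\begin{proof}
Call an $H$-class $C$ good if $w(T\cap C)\ge\frac18\sqrt{\delta/k}\cdot m(C)$. Since $m(S\setminus H)\le\sqrt{\delta k}$, the good classes have total weight at least $\delta/8$. By averaging, there is $x_0$ for which the numbers $b_C=|F_C(x_0)|$ satisfy $\sum_{C\text{ good}}b_C^2\ge\frac18\sum_Cb_C^2>0$. Let $\mu=F_H(x_0)$. As $F$ is Boolean, \eqref{eq:restrict} gives $\sum_Cb_C^2=\mu(1-\mu)$. Assume $\mu\le1/2$, the other case being symmetric. Then $\mu\le16\sum_{C\text{ good}}b_C^2$.

We construct subspaces $H=K_0\subset K_1\subset\cdots$ and points $x_i\in x_0+H^\perp$. A good class $C$ with $b_C>0$ is {\em intact} as long as it is not $(b_C/(2m(C)))$-hit by the current subspace. In step $i$, choose an intact class $C$ with the largest value $\theta_i=b_C$, and put $K_i=K_{i-1}\cup(C+K_{i-1})$. On $x_{i-1}+K_{i-1}^\perp$, the function $F_{K_i}-F_{K_{i-1}}=F_{C+K_{i-1}}$ has absolute value at least $\theta_i/2$ and takes both signs. So we can choose $x_i$ in this coset with $F_{K_i}(x_i)\le F_{K_{i-1}}(x_{i-1})-\theta_i/2$. We stop when no class is intact.

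Let $M_i$ be the sum of $b_C$ over the classes that cease to be intact in step $i$. Since $F_{K_i}\ge0$,
\[ \sum_i\theta_i\le2\mu\le32\sum_{C\text{ good}}b_C^2\le32\sum_i\theta_iM_i . \]
The $\theta_i$ are positive and non-increasing, so summation by parts yields $j\ge1$ with $\sum_{i\le j}M_i\ge j/32$. Every class counted in this sum contributes at least $w(T\cap C)\,b_C/(2m(C))\ge\frac1{16}\sqrt{\delta/k}\cdot b_C$ to $G_T(H,K_j)$. Take $H'=K_j$.
\end{proof}

The next lemma says that independent pieces of $F$ cannot be large at the same time unless they merge with other frequencies. It is a block version of a classical Riesz product argument (cf.~\cite{Mela}).

\begin{lemma}\label{lem:riesz}
Let $K\subseteq H'$ be subspaces. Let $\calB$ be a set of $H'$-classes such that no $D\in\calB$ is $1$-hit by $H'+\spn(\calB\setminus\{D\})$. For each $D\in\calB$, let $E_D\subseteq D$ be a coset of a subspace $V_D$ with $K\subseteq V_D\subseteq H'$, and suppose that the sum of the spaces $V_D/K$ is direct. Fix $x$ and $Q\ge2$, and put $v_D=\max_{y\in x+K^\perp}|F_{E_D}(y)|$. Then the sum of those $v_D$ that are at least $m(D)/Q$ is $O(\log^2Q)$.
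\end{lemma}

\begin{proof}
The assumptions pass to subsets of $\calB$. So assume that $v_D\ge m(D)/Q$ for all $D$ and that $v=\sum_Dv_D\ge1$. Consider the subspaces $U_D=V_D\cup E_D$. The classes in $\calB$ are linearly independent modulo $H'$, hence the sum of the spaces $U_D/K$ is direct as well. On $x+K^\perp$, the value $F_{E_D}(y)$ depends only on $y$ modulo $U_D^\perp$, and its range is symmetric around $0$. Therefore a single point $y$ satisfies $F_{E_D}(y)=v_D$ for all $D$.

For $I\subseteq\calB$ put $U_I=K+\sum_{D\in I}U_D$. For $s\in U_{\calB}$, let $I(s)$ be the unique minimal set $I$ with $s\in U_I$. Define
\[ p(z)=\sum_{s\in U_{\calB}\setminus H'}\hat F(s)\chi_s(y)\cdot z^{|I(s)|}. \]
Then $p'(0)=v$. For $z\in[0,1]$, $p(z)$ is the expectation of $F_{U_I}(y)-F_{U_I\cap H'}(y)$ when $I$ contains each class independently with probability $z$, so $|p(z)|\le1$. Every $s\in U_{\calB}\setminus H'$ lies in $D+\spn(\calB\setminus\{D\})$ for some $D\in\calB$. Hence the absolute values of the coefficients of $p$ sum to at most $2\sum_Dm(D)\le2Qv$. It follows that the truncation of $p$ to degree $J=\lceil\log(2Qv)\rceil$ is bounded by $2$ on $[0,1/2]$. Theorem~\ref{thm:markov} gives $v\le8J^2$, and so $v=O(\log^2Q)$.
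\end{proof}

An {\em $R$-step} from $H$ is a subspace $H^+\supseteq H$ with
\[ \dim(H^+/H)\le\sqrt k/R\qquad\text{and}\qquad G(H,H^+)\ge R^{-1/4}. \]
Let $R(H)$ be the largest real $R$ for which an $R$-step from $H$ exists, and $0$ if there is none. The main lemma of this section bounds the growth between two subspaces that admit no cheap step.

\begin{lemma}\label{lem:key}
There is a constant $P_*\ge8$ with the following property. If $P_0\ge P_*$, $H\subseteq H'$, and $R(H),R(H')<P_0$, then the frequencies $s\in S\setminus H'$ with $g_s(H,H')\ge400\log P_0$ have total weight less than $2/P_0$.
\end{lemma}

\begin{proof}
We use the assumption in the following form. If $\eps\le1/P_0$ and $H^+\supseteq H$ is random, then
\begin{equation}\label{eq:stable}
\E\dim(H^+/H)\le\eps^5\sqrt k\quad\Longrightarrow\quad\E G(H,H^+)\le2\eps,
\end{equation}
and likewise for $H'$. Indeed, with probability at least $1-\eps$ the dimension is at most $\eps^4\sqrt k$, and then the gain is below $\eps$ because there is no $\eps^{-4}$-step.

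Suppose that the conclusion fails. Below, $D$ denotes an $H'$-class, $C$ denotes an $H$-class contained in $D$, and $\rho_C=m(D)/m(C)$.

\medskip\noindent{\em Choosing a scale.}
Give each pair $(C,x)$ with $F_C(x)\neq0$ the measure $2^{-n}F_C(x)^2$, and let
\[ Z(C,x)=\max\Big(\rho_C^{1/400},\ \big(m(C)/|F_C(x)|\big)^{1/14}\Big). \]
The pairs with $Z\ge P_0$ have measure at least $2/P_0$. So for some $P=2^iP_0$ with $i\ge0$, the pairs with $P\le Z<2P$ have measure at least $1/P$. Let $\phi_C(x)=|F_C(x)|$ on these pairs and $\phi_C(x)=0$ elsewhere. Since $P$ is large,
\begin{equation}\label{eq:active}
\phi_C(x)\neq0\quad\Longrightarrow\quad\rho_C\le P^{401}\ \text{ and }\ \phi_C(x)\ge2P^{-15}m(C)\ge2P^{-416}m(D).
\end{equation}
Put $w'(C)=\E\phi_C^2$, and discard all $C$ with $w'(C)<m(C)/(4P\sqrt k)$. Let $w'(D)$ be the sum of $w'(C)$ over the remaining $C\subseteq D$, and discard all $D$ with $w'(D)<m(D)/(4P\sqrt k)$. From now on we consider only the remaining classes. As $m(S)\le\sqrt k$, they satisfy $\sum_Dw'(D)\ge1/(2P)$. Moreover, $\E\phi_C\ge w'(C)/m(C)\ge1/(4P\sqrt k)$.

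Define the truncated $L_1$ norm
\[ \lambda_D=\E\big[\,|F_D|\cdot\mathbf 1\{|F_D|\ge P^{-416}m(D)\}\big]. \]
Let $\ell_D(x)$ be the average of $|F_D|$ over $x+H^\perp$, and let $A_D$ be the set of $x$ such that $\phi_C(x)\ne0$ for some $C\subseteq D$. This set is a union of cosets of $H^\perp$. By~\eqref{eq:restrict} we have $\ell_D\ge\phi_C$, so $\ell_D\ge2P^{-416}m(D)$ on $A_D$. Consequently
\begin{equation}\label{eq:lambda}
\E\phi_C\le\E[\ell_D\cdot\mathbf 1_{A_D}]\le2\lambda_D .
\end{equation}

\medskip\noindent{\em Case 1: the classes with $\lambda_D\ge P^{12}/\sqrt k$ have total $w'$ at least $1/(4P)$.}
Put each of these classes in a set $\calB$ independently, with probability $p_D=\min(1,P^{-10}\sqrt k\,w'(D))$. Say that $\calB$ {\em spoils} $D$ if $D$ is $1$-hit by $H'+\spn\calB$. By~\eqref{eq:stable} with $\eps=P^{-2}$, the expected total $w'$ of the spoiled classes is at most $2P^{-2}$. Call $D$ {\em safe} if it is spoiled with probability at most $1/2$. The safe classes have total $w'$ at least $1/(8P)$. They have $p_D<1$, because $\calB$ spoils its own members.

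Let $\calB'$ consist of the $D\in\calB$ that are not spoiled by $\calB\setminus\{D\}$. Spoiling is monotone in $\calB$, so a safe class belongs to $\calB'$ with probability at least $p_D/2$. Apply Lemma~\ref{lem:riesz} to $\calB'$ with $K=H'$, $E_D=D$, and $Q=P^{416}$. Averaging over $x$ and $\calB$ gives
\[ O(\log^2P)\ge\sum_{D\text{ safe}}\frac{p_D}2\cdot\lambda_D\ge\frac P{16}, \]
which is false for large $P$.

\medskip\noindent{\em Case 2: the classes with $\lambda_D<P^{12}/\sqrt k$ have total $w'$ at least $1/(4P)$.}
We keep only these classes. We first show that each consists of small parts that span few dimensions. If $\rho_C<P^{400}$, then $\phi_C\le P^{-14}m(C)$ by the definition of $Z$. Then~\eqref{eq:lambda} gives $w'(C)\le2m(C)/(P^2\sqrt k)$, and $C$ would have been discarded. Thus $P^{400}\le\rho_C\le P^{401}$, and $D$ contains at most $P^{401}$ classes $C$.

Next, let $C_1,\dots,C_j\subseteq D$ be linearly independent modulo $H$. For $x\in A_D$, apply Proposition~\ref{prop:chang} to the restriction of $F_D$ to $x+H^\perp$. Together with Cauchy--Schwarz it gives $\sum_i\phi_{C_i}(x)=O(\sqrt{j\log P})\cdot\ell_D(x)$. Averaging over $x$ and using~\eqref{eq:lambda}, we get $j/(4P)=O(P^{12}\sqrt{j\log P})$, so $j\le P^{27}$. Hence all $C\subseteq D$ lie in one coset of a subspace $V_D$ with $H\subseteq V_D\subseteq H'$ and $\dim(V_D/H)\le P^{27}$.

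Now sample $\calB$ with probabilities $p_D=\min(1,P^{-147}\sqrt k\,w'(D))$. For a subspace $K$ between $H$ and $H'$, put $K^+=K+\sum_{D'\in\calB}V_{D'}$. Say that $\calB$ {\em spoils} $D$ over $K$ if one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is $1$-hit by $H'+\spn\calB$;
\item[(b)] $\dim((V_D+K^+)/K^+)<\dim((V_D+K)/K)$;
\item[(c)] the classes $C\subseteq D$ that are $P^{-15}$-hit by $K$ account for more than half of $w'(D)$.
\end{enumerate}
To choose $K$, take $r=\lceil P^{29}\rceil$ independent samples $\calB_1,\dots,\calB_r$, and put $K_0=H$ and $K_i=K_{i-1}+\sum_{D\in\calB_i}V_D$. Then $\E\dim(K_r/H)\le P^{-90}\sqrt k$. Let $i$ be uniform in $\{1,\dots,r\}$, and consider the expected total $w'$ of the classes spoiled by $\calB_i$ over $K_{i-1}$. By~\eqref{eq:stable} with $\eps=P^{-18}$, condition (a) contributes at most $2P^{-18}$ and condition (c) at most $4P^{-3}$. Condition (b) contributes at most $P^{-2}$, since for each $D$ the dimension can drop at most $P^{27}$ times. So we can fix $K$ over which the expected total $w'$ spoiled by $\calB$ is at most $2P^{-2}$.

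Define the safe classes and $\calB'$ as in Case 1. Again the safe classes have total $w'$ at least $1/(8P)$, and each has $p_D<1$ and lies in $\calB'$ with probability at least $p_D/2$. Let $E_D$ be the coset of $V_D+K$ that contains the classes $C\subseteq D$. Since (a) and (b) fail for the members of $\calB'$, Lemma~\ref{lem:riesz} applies to $\calB'$, $K$, and these cosets.

Fix a safe $D$, and let $C$ range over its classes that are not $P^{-15}$-hit by $K$. They lie in distinct cosets of $K$, and $|F_{C+K}(x)|\ge\phi_C(x)/2$ by~\eqref{eq:active}. Parseval's identity on $x+K^\perp$ gives
\[ v_D\ge\frac12\Big(\sum_C\phi_C(x)^2\Big)^{1/2}\ge P^{-201}\sum_C\phi_C(x), \]
and $v_D\ge P^{-416}m(D)$ whenever the right-hand side is nonzero. Since (c) fails,
\[ \frac{m(D)}{8P\sqrt k}\le\frac{w'(D)}2\le\sum_Cm(C)\E\phi_C\le P^{-400}m(D)\sum_C\E\phi_C . \]
Averaging Lemma~\ref{lem:riesz} over $x$ and $\calB$, with $Q=P^{416}$, we obtain
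\[ O(\log^2P)\ge\sum_{D\text{ safe}}\frac{p_D}2\cdot P^{-201}\cdot\frac{P^{399}}{8\sqrt k}\ge\frac{P^{50}}{128}, \]
which is again false for large $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
It suffices to find $H\supseteq H_0$ with $w(S\setminus H)\le\delta/2$ and $\dim(H/H_0)=O(\sqrt{\delta k}\log(2/\delta))$. Repeating this with $\delta/2,\delta/4,\dots$ captures all of $S$, and the added dimensions sum to the same order.

Put $R_0=P_*/\delta$. Start from $H=H_0$ and enlarge $H$ as long as $w(S\setminus H)>\delta/2$. If $R(H)\ge R_0$, take an $R(H)$-step and call it {\em fast}. Otherwise, let $H_*$ be the first subspace of the process with $R(H_*)<R_0$, and let
\[ T=\{s\in S\setminus H: g_s(H_*,H)<400\log R_0\}. \]
By Lemma~\ref{lem:key}, $w(T)\ge\delta/2-2/R_0\ge\delta/4$. Take the step given by Lemma~\ref{lem:slow} and call it {\em slow}.

Growth is additive along a chain of subspaces. Hence each $s\notin H_0$ contributes at most $\hat F(s)^2(400\log R_0+1)$ to the gains $G_T$ of all the slow steps together. By Lemma~\ref{lem:slow}, these steps add $O(\sqrt{\delta k}\log R_0)$ dimensions.

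Now fix $R=2^iR_0$ and consider the fast steps with $R\le R(H)<2R$. Each has gain at least $(2R)^{-1/4}\ge2/R$. By Lemma~\ref{lem:key} with $P_0=2R$, at least half of this gain comes from frequencies whose growth since the start of the first such step is below $400\log(2R)$. So there are $O(R^{1/4}\log R)$ such steps, each adding at most $\sqrt k/R$ dimensions. Summing over $i\geq0$, the fast steps add $O(\sqrt k\,R_0^{-3/4}\log R_0)=O(\sqrt{\delta k})$ dimensions.
\end{proof}

\section{Locating the Support from Few Samples}\label{sec:locate}

In this section we study sparse functions whose nonzero Fourier coefficients have known moduli. We use the unitary transform $Uu=2^{n/2}\hat u$, which is its own inverse.

Fix $a,b\ge1$, $\gamma\ge0$, and a function $\rho:\F_2^n\to[0,\infty)$ with $|\supp(\rho)|\le b$. Put $\tau=ab/2^n$. A function $u:\F_2^n\to\R$ is {\em admissible} if $|\supp(u)|\le a$, $\sum_xu(x)^2\le a$, and $z=Uu$ satisfies $z(y)\in\{0,\pm\rho(y)\}$ outside a set $E$ with
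\[ |E|\le\gamma b\qquad\text{and}\qquad\sum_{y\in E}\big(z(y)^2+\rho(y)^2\big)\le\gamma a . \]
The set $E$ may depend on $u$. Let $p(x)=|u(x)|/a$, so that $\sum_xp(x)\le1$ and $\sum_xp(x)^2\le1/a$. A {\em sample} from $u$ equals $(x,\sign u(x))$ with probability $p(x)$, and is blank with the remaining probability.

Samples give unbiased estimates of $z$, as in Bruck and Smolensky~\cite{BS}. We combine independent estimates by a multilinear polynomial in which the linear error terms vanish. Ye~\cite{Ye} used the multilinear extension of majority in this way to reduce an error that is already small. Here the error is much larger than the signal, and we use anti-concentration instead.

\begin{lemma}\label{lem:container}
There is a constant $0<\eps_*\le1/100$ such that the following holds whenever $\eps\le\eps_*$ and $\gamma+1/\tau\le\eps^{140}$. There is a rule that maps $\lfloor\eps\tau\rfloor$ independent samples to a set $Y$ of size at most $\eps^{-140}a$, such that for every admissible $u$,
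\[ \E\sum_{x\notin Y}u(x)^2\le\eps^2a,\qquad\text{and hence}\qquad\E\sum_{x\notin Y}p(x)\le\eps . \]
\end{lemma}

\begin{proof}
The second inequality follows from the first by Cauchy--Schwarz. Put $\eta=\eps^2$, $m=\lceil\eta\tau\rceil\ge\sqrt\tau$, and $\sigma=\sqrt{a/b}$. From $m$ samples $(x_j,\xi_j)$ form the function
\[ g=\frac{\sigma\sqrt\tau}m\sum_{j=1}^m\xi_j\chi_{x_j}, \]
where blank samples contribute $0$. Then $\E g=z$. Take five independent copies $g_1,\dots,g_5$ and let $e_i=g_i-z$. For every $y$ we have $\E e_i(y)^4=O(\sigma^4\eta^{-2})$.

\medskip\noindent{\em The estimator.}
Let $B=\{y:\rho(y)\ge\eta\sigma\}$ and $B'=B\setminus E$. For $y\in B$ define
\[ \Phi_y(v_1,\dots,v_5)=\frac1{4\rho(y)^2}\sum_{i<j<l}v_iv_jv_l-\frac3{2\rho(y)^4}\,v_1v_2v_3v_4v_5 . \]
On the diagonal this equals $(5\rho^2v^3-3v^5)/(2\rho^4)$, which fixes $0$ and $\pm\rho$ and has zero derivative at these points. By symmetry, for $y\in B'$,
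\[ \Phi_y(g_1(y),\dots,g_5(y))=z(y)+\sum_{|I|\ge2}c_I(y)\prod_{i\in I}e_i(y),\qquad |c_I(y)|=O\big((\eta\sigma)^{1-|I|}\big). \]
Let $\phi$ be equal to this expression on $B'$ and to $z$ elsewhere. By independence, $\E(\phi(y)-z(y))^4\le\sigma^4\eta^{-28}$.

The function $\phi$ depends on $u$, so the rule uses a substitute $\tilde\phi$. For $y\in B$, let $\tilde\phi(y)$ be $\Phi_y(g_1(y),\dots,g_5(y))$ clipped to absolute value at most $\rho(y)+\eta^{-15}\sigma$. Let $\tilde\phi=0$ outside $B$. For $y\in B'$, clipping occurs only if $|\phi-z|>\eta^{-15}\sigma$, and it changes the value by at most $|\phi-z|$. Hence $\E(\phi(y)-\tilde\phi(y))^2\le\eta^2\sigma^2$ on $B'$. The same bound holds on $\supp(\rho)\setminus(B\cup E)$, and the two functions vanish outside $\supp(\rho)\cup E$. Therefore
\begin{equation}\label{eq:clip}
\E\sum_y(\phi(y)-\tilde\phi(y))^2\le\eta^2a+3\gamma a(1+\eta^{-30})\le2\eta^2a,\qquad\E\sum_y\tilde\phi(y)^2=O(\eta^{-14}a).
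\end{equation}

\medskip\noindent{\em Anti-concentration.}
We claim that for every $x\in\supp(u)$,
\begin{equation}\label{eq:anti}
\Pr\big[\,|U\phi(x)|\ge|u(x)|-8\eta\,\big]\ge2^{-17}.
\end{equation}
Group the sets $I$ by their two largest elements to write
\[ \phi=z+\sum_{i=2}^5e_i\psi_i,\qquad\psi_i=\sum_{l<i}e_l\,\omega_{il}. \]
Here $\omega_{il}$ is supported on $B'$, depends only on $e_1,\dots,e_{l-1}$, and satisfies $\E\omega_{il}(y)^4\le\sigma^{-4}\eta^{-24}$.

For a function $\omega$ supported on $B'$, put $\omega^\vee=\frac1b\sum_y\omega(y)\chi_y$ and $[\omega]^2=\frac1b\sum_y\omega(y)^2$. Then $|\omega^\vee|\le[\omega]$ and $\sum_h\omega^\vee(h)^2=(a/\tau)[\omega]^2$. Let $*$ denote convolution with respect to counting measure. Since $\sum p^2\le1/a$, Cauchy--Schwarz gives $p*p\le1/a$ and the pointwise bounds
\[ p*(\omega^\vee)^2\le\tau^{-1/2}[\omega]^2,\qquad p*p*(\omega^\vee)^2\le\tau^{-1}[\omega]^2 . \]
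For fixed $\omega$, the variable $(e_l\omega)^\vee(h)$ is $\frac{\sigma\sqrt\tau}m\sum_j\xi_j\omega^\vee(h+x_j)$ minus its mean. Its fourth moment is thus at most a constant times
\[ \frac{\sigma^4\tau^2}{m^4}\Big(m^2\big(p*(\omega^\vee)^2\big)(h)^2+m\big(p*(\omega^\vee)^4\big)(h)\Big)\le2\sigma^4\eta^{-2}\tau^{-1/2}[\omega]^2\cdot\big(p*(\omega^\vee)^2\big)(h). \]
Convolve with $p$, substitute $\omega=\omega_{il}$, and use $\E[\omega_{il}]^4\le\sigma^{-4}\eta^{-24}$. This yields
\[ \E\big(p*(\psi_i^\vee)^4\big)(x)=O(\eta^{-26}\tau^{-3/2}). \]

Now $U\phi(x)=u(x)+Z_2+\dots+Z_5$, where $Z_i=U(e_i\psi_i)(x)$. Conditioned on $e_1,\dots,e_{i-1}$, the variable $Z_i$ is $\frac\tau m\sum_j\xi_j\psi_i^\vee(x+x_j)$ minus its mean. The fourth moments of its $m$ centered terms sum to at most $\kappa_i=16\tau^4m^{-3}\big(p*(\psi_i^\vee)^4\big)(x)$. Since $\tau\ge\eta^{-70}$, we have $\E\kappa_i=O(\eta^{-29}\tau^{-1/2})\le\eta^5$. By Claim~\ref{claim:small}, given any $e_1,\dots,e_{i-1}$, the event that $\kappa_i>\eta^4$ or $\sign(u(x))Z_i\ge-2\eta$ has probability at least $1/16$. So $\sign(u(x))Z_i\ge-2\eta$ holds for all four $i$ with probability at least $2^{-16}-4\eta$. This proves~\eqref{eq:anti}.

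\medskip\noindent{\em The set $Y$.}
Let $Y'=\{x:|U\tilde\phi(x)|\ge\eta\}$, and replace $Y'$ by the empty set if its size exceeds $\eta^{-17}a$. By~\eqref{eq:clip}, this replacement has probability $O(\eta)\le2^{-19}$. Call $x$ regular if $|u(x)|\ge18\eta$ and $\E(U\phi(x)-U\tilde\phi(x))^2\le2^{-21}u(x)^2$. By~\eqref{eq:clip} and unitarity, the other points contribute $O(\eta^2a)$ to $\sum u^2$. For regular $x$, the probability that $|U\phi(x)-U\tilde\phi(x)|>|u(x)|/2$ is at most $2^{-19}$. With~\eqref{eq:anti}, this gives $\Pr[x\in Y']\ge2^{-18}$.

Let $Y$ be the union of $O(\log(1/\eta))$ independent copies of $Y'$, so that each regular point is missed with probability at most $\eta^2$. We use $O(\eta\tau\log(1/\eta))$ samples and get $\E\sum_{x\notin Y}u(x)^2=O(\eta^2a)$. For small $\eps_*$ the lemma follows.
\end{proof}

We now apply Lemma~\ref{lem:container} at many scales, using each set to encode the samples that produce the next one. For a probability distribution $q$ on $\F_2^n$, define
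\[ \cost(q)=\sum_xp(x)\log^+\frac1{a\,q(x)}. \]

\begin{corollary}\label{cor:info}
Let $u$ be a random admissible function with finitely many possible values. Suppose that a fixed set $Y_*$ of size at most $2^\ell a$, where $\ell\ge1$, always satisfies $\sum_{x\notin Y_*}p(x)\le\gamma'$. Put $\zeta=(\gamma+1/\tau)^{1/140}$ and $\nu=\zeta\ell+\gamma'n$.
\begin{enumerate}
\item If $\zeta\le\eps\le\eps_*$, then there is a random variable $W$ with $\Inf(u;W)=O(\tau(\eps\log(1/\eps)+\nu))$ that determines a set $Y$ as in Lemma~\ref{lem:container}.
\item There is a random variable $W$ with $\Inf(u;W)=O(\tau(1+\nu))$ that determines a distribution $q$ with $\E\cost(q)=O(1+\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\eps_i=2^{-i}\eps$ for $0\le i\le r$, where $r$ is the last index with $\eps_r\ge\zeta$. Let $W_i$ consist of $\lfloor\eps_i\tau\rfloor$ fresh samples from $u$, let $Y_i$ be the set they produce, and put $W=(W_0,\dots,W_r)$. For $0\le i\le r+1$, let $q_i$ spread mass $1/3$ uniformly on $Y_*$, mass $2^{i-j-1}/3$ uniformly on $Y_j$ for each $i\le j\le r$, and the remaining mass uniformly on $\F_2^n$. Empty sets receive no mass.

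The quantity $\log^+(1/(aq_i(x)))$ is $O(\log(1/\eps_j))$ on $Y_j$, at most $\ell+2$ on $Y_*$, and at most $n+2$ everywhere. Charge each point to the first of $Y_i,\dots,Y_r,Y_*$ that contains it. For $i\le r$ this gives
\[ \E\cost(q_i)=O\Big(\log\frac1{\eps_i}+\sum_{j>i}\eps_{j-1}\log\frac1{\eps_j}+\eps_r\ell+\gamma'n\Big)=O\Big(\log\frac1{\eps_i}+\nu\Big), \]
while $\cost(q_{r+1})=O(\ell+\gamma'n)$.

Consider the reference distribution that gives probability $1/2$ to a blank and $q(x)/4$ to each of $(x,\pm1)$. The relative entropy of a sample from $u$ with respect to it is at most $2+\sum_xp(x)\log|u(x)|+\cost(q)\le3+\cost(q)$. The samples are independent given $u$, and $q_{i+1}$ is determined by $W_{i+1},\dots,W_r$. Hence
\[ \Inf(u;W_i\mid W_{i+1},\dots,W_r)\le\eps_i\tau\big(3+\E\cost(q_{i+1})\big). \]
Summing over $i$ proves Item~1 with $Y=Y_0$. For Item~2, if $\zeta\le\eps_*$ take $\eps=\eps_*$ and $q=q_0$. Otherwise $\ell=O(\nu)$, and we take $W$ constant and the distribution $q_{r+1}$, which uses no samples.
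\end{proof}

\section{The List-Decoding Size of Fourier-Sparse Boolean Functions}

Fix $k\ge2$, and call a $k$-Fourier-sparse Boolean function a {\em codeword}. Let $2^{\Lambda(n,\delta)}$ be the largest number of codewords on $n$ variables within distance $\delta2^n$ of a codeword. Throughout this section,
\[ t=\delta k,\qquad\alpha=n-\log k,\qquad\beta=\log(2/\delta). \]
By Claim~\ref{claim:dist}, $\Lambda(n,\delta)=0$ when $t<1/2$. The relative distance of two codewords is their squared $L_2$ distance, so every real function $\phi$ satisfies
\begin{equation}\label{eq:round}
\big|\{\text{codewords }F:\|F-\phi\|_2^2\le\eps\}\big|\le2^{\Lambda(n,4\eps)} .
\end{equation}

\subsection{Upper Bound}

Our goal is to prove that for $\alpha\ge0$ and $0<\delta\le1$,
\begin{equation}\label{eq:goal}
\Lambda(n,\delta)=O(t\beta+\sqrt t\,\alpha\beta).
\end{equation}
We start with a covering lemma, reminiscent of the arithmetic connectivity of Green and Sanders~\cite{GS}. For a set $X$, write $r_X(h)=|X\cap(X+h)|$.

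\begin{lemma}\label{lem:cover}
Let $T\ge100$ and $\eta=T^{-4}$. Let $f:\F_2^n\to\{-1,0,1\}$ have support $X$ of size at most $a$ and spectrum $S$ of size at most $T2^n/a$. Let $P$ contain all but at most $\eta a$ of the vectors $h$ with $r_X(h)\ge\eta a$. Then all but at most $a/T$ points of $X$ are covered by at most $10\sqrt T$ translates of
\[ \Delta=P\cup\{h:r_P(h)\ge\eta a\}. \]
\end{lemma}

\begin{proof}
The kernel $\kappa=2^{-n}\sum_{s\in S}\chi_s$ satisfies $f(x)=\sum_h\kappa(h)f(x+h)$, as well as $|\kappa|\le T/a$ and $\sum_h\kappa(h)^2\le T/a$. The set $D=\{h:|\kappa(h)|\ge1/(2a)\}$ has size at most $4Ta$, and for every $x\in X$ the sum of $|\kappa|$ over $D\cap(X+x)$ is at least $1/2$. Put $N_x=D\cap P\cap(X+x)$, and call $x\in X$ good if $\sum_{h\in N_x}|\kappa(h)|\ge1/4$. Since
\[ \sum_{h\in D\setminus P}|\kappa(h)|\,r_X(h)\le\frac Ta\,(4Ta\cdot\eta a+\eta a\cdot a)\le5T^2\eta a, \]
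at most $20T^2\eta a$ points are not good.

Call two good points $x,x'$ related if $|N_x\cap N_{x'}|\ge\eta a$ or $|(x+N_x)\cap(x'+N_{x'})|\ge\eta a$. A good point is related to itself, since $|N_x|\ge a/(4T)$. Suppose that $M=\lceil9\sqrt T\rceil$ good points $x_i$ are pairwise unrelated. Remove at most $2M\eta a$ elements from each $N_{x_i}$ to obtain disjoint sets $N_i'$ whose translates $x_i+N_i'\subseteq X$ are also disjoint. The sum of $|\kappa|$ over $N_i'$ is at least $1/4-2M\eta T\ge1/8$, and the union of these sets has size at most $a$. By Cauchy--Schwarz, $M/8\le\sqrt{a\cdot T/a}$, a contradiction.

So a maximal set of pairwise unrelated good points $x_i$ has fewer than $M$ members, and every good $x$ is related to one of them. The first kind of relation gives $r_X(x+x_i)\ge\eta a$, so $x+x_i\in P$ with at most $M\eta a$ exceptions overall. The second kind gives $r_P(x+x_i)\ge\eta a$. Hence the translates $x_i+\Delta$ miss at most $(20T^2+M)\eta a\le a/T$ points of $X$.
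\end{proof}

We can now bound the cost of one additional variable.

\begin{lemma}\label{lem:step}
There is a constant $0<c<1/2$ such that for $\alpha\ge0$ and $1/(2k)\le\delta\le1$,
\[ \Lambda(n+1,\delta)\le\Lambda(n,\delta)+\Lambda(n,2^{11-\alpha}\delta)+O\big(t+\sqrt t\,n+2^{-c\alpha}t\beta\big). \]
\end{lemma}

\begin{proof}
Fix a codeword $F^\circ$ on $n+1$ variables. For a codeword $F$ in the ball around it, $f=F-F^\circ$ has spectrum $S$ of size at most $2k$ and support $X$ of size at most $a=\delta2^{n+1}$.

\medskip\noindent{\em Splitting.}
Choose $v\ne0$ uniformly. Let $f_0,f_1$ be the restrictions of $f$ to the two cosets of $v^\perp$, both viewed as functions on $v^\perp\cong\F_2^n$, and let $X_0,X_1$ be their supports. The characters of $v^\perp$ correspond to the pairs $\{s,s+v\}$, and the coefficients of $f_0,f_1$ have moduli $|\hat f(s)\pm\hat f(s+v)|$. These agree outside the set $E$ of pairs contained in $S$. A given $s\in S$ lies in such a pair with probability at most $2^{1-\alpha}$. Moreover, for $h\in v^\perp$ we have $r_{X_0}(h)-r_{X_1}(h)=\sum_{x\in X\cap(X+h)}\chi_v(x)$, and for fixed $h$ this sum has mean square at most $2r_X(h)$. By Markov's inequality, with probability at least $1/2$,
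\begin{equation}\label{eq:split}
|E|\le12\cdot2^{-\alpha}k,\qquad\sum_E(\hat f_0^2+\hat f_1^2)\le24\cdot2^{-\alpha}\delta,\qquad\sum_h\big(r_{X_0}(h)-r_{X_1}(h)\big)^2\le12a^2 .
\end{equation}
We can therefore fix $v$ and an order of the two cosets so that, for at least a quarter of the codewords in the ball, \eqref{eq:split} holds and $|X_0|\le|X_1|$. For these, $f_0$ takes at most $2^{\Lambda(n,\delta)}$ values. Fix $f_0$, and let $\calF$ be the set of corresponding functions $f_1$. They are admissible in the sense of Section~\ref{sec:locate}, with $\rho=|Uf_0|$, $b=2k$, $\gamma=12\cdot2^{-\alpha}$, and $\tau=4t$.

\medskip\noindent{\em Locating the support.}
Put $T=\max(4t,100)$. We choose the set $Y_*$ of Corollary~\ref{cor:info} in one of two ways. If $2^\alpha<T^{13}$, take $Y_*=\F_2^n$, $\ell=\beta$, and $\gamma'=0$. Here $1/\tau=O(2^{-\alpha/13})$, so $\nu=O(2^{-c\alpha}\beta)$ with $c=1/1820$.

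If $2^\alpha\ge T^{13}$, then $a\ge T^{13}$. Let $\eta=T^{-4}$ and $P=\{h:r_{X_0}(h)\ge\eta a/2\}$. By~\eqref{eq:split}, $P$ misses at most $48/\eta^2\le\eta a$ of the vectors with $r_{X_1}(h)\ge\eta a$. So Lemma~\ref{lem:cover} applies to every $f_1\in\calF$ with the same set $\Delta$. As $|P|\le2a/\eta$, we have $|\Delta|\le6a/\eta^3$. Keep only the functions that use the most common tuple of translates, which reduces $\log|\calF|$ by $O(\sqrt t\,n)$. Let $Y_*$ be the union of these translates. Then $\ell=O(\log T)$, $\gamma'=1/T$, and $\zeta=O(T^{-1/140})$, so $\nu=O(1+n/T)$.

Let $u$ be uniform on $\calF$, and put $M=t+n+2^{-c\alpha}t\beta$. In both cases, Item~2 of Corollary~\ref{cor:info} gives $W$ and $q$ with $\Inf(u;W)=O(M)$ and $\E\cost(q)=O(M/t)$. Encode $u(x)$ with the distribution that gives each of $\pm1$ probability $\frac14\min(1,aq(x))$. This shows that
\begin{equation}\label{eq:entropy}
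\sum_x\Ent(u(x)\mid W)\le\E\sum_x\Big(|u(x)|\Big(2+\log^+\frac1{aq(x)}\Big)+aq(x)\Big)=O(aM/t).
\end{equation}

\medskip\noindent{\em Decoding.}
Apply Theorem~\ref{thm:bss} to the spectrum $S_0$ of $f_0$, obtaining $\Omega$ with $|\Omega|\le8k$. Choose an independent uniform $h$, and reveal $h$ and the values of $u$ on $\Omega+h$. By~\eqref{eq:entropy}, this adds at most $8k2^{-n}\cdot O(aM/t)=O(M)$ bits of information about $u$.

Let $\tilde u$ be the function with spectrum in $S_0$ that minimizes $\sum_{x\in\Omega}\omega_x(\tilde u-u)(x+h)^2$. Write $u=u_{S_0}+e$. The spectrum of $e$ lies in $E$, so $\|e\|_2^2\le24\cdot2^{-\alpha}\delta$. With respect to the weighted inner product, $\tilde u-u_{S_0}$ is an orthogonal projection of $e$. Thus $\|\tilde u-u_{S_0}\|_2^2\le\sum_x\omega_xe(x+h)^2$, and $\E_h\|\tilde u-u\|_2^2\le10\|e\|_2^2$. With probability at least $1/2$ we then have $\|\tilde u-u\|_2^2\le2^{9-\alpha}\delta$.

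Adding the restriction of $F^\circ$ to $u$ gives a codeword. So by~\eqref{eq:round}, the revealed data determine a list of size at most $2^{\Lambda(n,2^{11-\alpha}\delta)}$ that contains $u$ with probability at least $1/2$. Claim~\ref{claim:fano} completes the proof.
\end{proof}

\begin{corollary}\label{cor:near}
For $\alpha\ge0$ and $0<\delta\le1$, we have $\Lambda(n,\delta)=O\big((t+\sqrt t\,\alpha)(\alpha+\beta)\big)$. In particular, \eqref{eq:goal} holds when $\alpha=O(\beta)$.
\end{corollary}

\begin{proof}
Let $B_n(\delta)=t\beta+\alpha(t+\sqrt t\,n)$. For $\alpha\le12$, the size of a Hamming ball gives $\Lambda(n,\delta)\le\delta2^n\log(e/\delta)=O(t\beta)$. Now let $\alpha\ge11$, and suppose that $\Lambda(n,\cdot)\le A\cdot B_n(\cdot)$ on $(0,1]$, where $A$ is at least the implied constant of Lemma~\ref{lem:step}. We have $B_n(\eps\delta)=O(\sqrt\eps)B_n(\delta)$ for $\eps\le1$, and $B_{n+1}(\delta)\ge B_n(\delta)+t+\sqrt t\,n$. So the lemma gives
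\[ \Lambda(n+1,\delta)\le A\big(1+O(2^{-c\alpha})\big)B_{n+1}(\delta). \]
The product of these factors converges, hence $\Lambda(n,\delta)=O(B_n(\delta))$ for all $n$. Finally, $n=\alpha+\beta+\log t-1$, so $\sqrt t\,n=O(t+\sqrt t(\alpha+\beta))$.
\end{proof}

Next we apply Section~\ref{sec:locate} to the spectrum rather than the support. Put $n_1=\lceil4\log(2k+1)\rceil+1$.

\begin{lemma}\label{lem:mid}
The bound~\eqref{eq:goal} holds for $\log k\le n\le n_1$.
\end{lemma}

\begin{proof}
If $k$ is bounded or $\delta\le k^{-1/200}$, then $\alpha=O(\beta)$ and Corollary~\ref{cor:near} applies. For large $k$ and $\delta>k^{-1/200}$ we prove that
\begin{equation}\label{eq:halve}
\Lambda(n,\delta)\le\Lambda(n,\delta/2)+O(t\beta).
\end{equation}
This suffices. Indeed, iterating~\eqref{eq:halve} down to a radius $\delta'\le k^{-1/200}$ costs $\sum_iO(2^{-i}t(\beta+i))=O(t\beta)$, and $\sqrt{\delta'}\log(2/\delta')=O(\sqrt\delta\,\beta)$.

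Let $F$ be a uniform codeword in the ball around a codeword $F^\circ$, and let $f=F-F^\circ$. The function $u=\sqrt{2k/\delta}\cdot\hat f$ is admissible with $a=\tau=2k$, $b=2^n$, $\gamma=0$, and constant $\rho$, because $Uu$ is a fixed multiple of $f$. Apply Item~1 of Corollary~\ref{cor:info} with $Y_*=\F_2^n$, $\ell=n$, $\gamma'=0$, and $\eps=\eps_*\delta$. Here $\zeta=(2k)^{-1/140}\le\eps$ and $\zeta n\le\delta$. We obtain $W$ with $\Inf(F;W)=O(t\beta)$ that determines a set $Y$ with
\[ |Y|\le2k\eps^{-140},\qquad\E\sum_{s\notin Y}\hat f(s)^2\le10^{-4}\delta . \]

Let $n'=\lceil\log(2\cdot10^4k\eps^{-140})\rceil=\log k+O(\beta)$, and let $\pi(y)=My+h$ be an independent uniform affine map from $\F_2^{n'}$ to $\F_2^n$. Define
\[ \tilde f=\sum_{s\in Y}\chi_s(h)\,\widehat{f\circ\pi}(M^Ts)\cdot\chi_s . \]
Its coefficient at $s\in Y$ differs from $\hat f(s)$ by the sum of $\hat f(s')\chi_{s+s'}(h)$ over all $s'\ne s$ with $M^Ts'=M^Ts$. This error has mean square at most $2^{-n'}\delta$. Hence $\E\|\tilde f-f\|_2^2\le2\cdot10^{-4}\delta$.

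With probability at least $1/2$, we have $\|\tilde f-f\|_2^2\le\delta/8$ and the codeword $F\circ\pi$ is within relative distance $4\delta$ of $F^\circ\circ\pi$. Given $W$ and $\pi$, enumerate the possibilities for $F\circ\pi$, compute $\tilde f$ for each, and use~\eqref{eq:round}. Claim~\ref{claim:fano} yields
\[ \Lambda(n,\delta)\le\Lambda(n',4\delta)+\Lambda(n,\delta/2)+O(t\beta). \]
By Corollary~\ref{cor:near}, applied with radius $\min(1,4\delta)$, the first term is $O(t\beta+\sqrt t\,\beta^2)$. This is $O(t\beta)$ because $t\ge\sqrt k$ and $\beta=O(\log k)$, which proves~\eqref{eq:halve}.
\end{proof}

It remains to lift the bound to arbitrary $n$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If a ball of radius $d$ contains a codeword, then it lies in the ball of radius $\min(2d,2^n)$ around that codeword. So it suffices to prove~\eqref{eq:goal}. By Lemma~\ref{lem:mid} we may assume that $n>n_1$, so that $n=O(\alpha)$, and that $t\ge1/2$.

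Fix a codeword $F^\circ$. For a codeword $F$ in the ball around it, let $S_F=\supp(\hat F)\cup\supp(\widehat{F^\circ})\cup\{0\}$. With probability at least $1/2$, the kernel of a random linear map $\pi:\F_2^n\to\F_2^{n_1}$ contains no nonzero sum of four elements of $S_F$. Fix a map that has this property for at least half of the codewords in the ball, and consider only these. As $\pi$ is injective on $S_F$, Parseval's identity shows that the codeword
\[ F'=F\circ\pi^T=\sum_s\hat F(s)\chi_{\pi(s)} \]
is within relative distance $\delta$ of $F^\circ\circ\pi^T$. So $F'$ takes at most $2^{\Lambda(n_1,\delta)}$ values. Fix one of them. It determines the set $S'=\pi(S_F)$, and $F$ is then determined by the inverse bijection $\varphi:S'\to S_F$.

Let $\Gamma$ be the vector space over $\F_2$ with generators $[s]$ for $s\in S'$, subject to the relations $[0]=0$ and $[s_1]+\dots+[s_4]=0$ whenever $s_1+\dots+s_4=0$. By the choice of $\pi$, the map $\varphi$ extends to a linear map $\Gamma\to\F_2^n$. The map $[s]\mapsto s$ also extends linearly, so $[s_1]+[s_2]=[s_3]+[s_4]$ if and only if $s_1+s_2=s_3+s_4$.

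Consider the function $F^*=\sum_{s\in S'}\widehat{F'}(s)\chi_{[s]}$ on the dual space of $\Gamma$. The expansions of $F^*(F^*-1)$ and of $F'(F'-1)=0$ group their terms in the same way. Hence $F^*$ is Boolean, and it is $k$-Fourier-sparse. Let $H_0$ be the span of the $[\pi(s)]$ with $s\in\supp(\widehat{F^\circ})$. The Fourier weight of $F^*$ outside $H_0$ is at most $\|F-F^\circ\|_2^2\le\delta$, and $\Gamma$ is spanned by $H_0$ together with the spectrum of $F^*$. By Theorem~\ref{thm:dim}, $\dim(\Gamma/H_0)=O(\sqrt t\,\beta)$.

The restriction of $\varphi$ to $H_0$ does not depend on $F$, so there are at most $2^{n\dim(\Gamma/H_0)}$ choices for $\varphi$. We conclude that
\[ \Lambda(n,\delta)\le1+\Lambda(n_1,\delta)+O(\sqrt t\,\beta n)=O(t\beta+\sqrt t\,\alpha\beta).\qedhere \]
\end{proof}

\subsection{Lower Bound}

The second family below is a variant of the addressing constructions in~\cite{CMMMPS}.

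\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Round $k$ down to a power of $2$, and replace $\delta=d/2^n$ by $\min(\delta,1/2)$. This decreases the claimed exponent by at most a constant factor. Now $1\le t\le k/2$ and $\log(k/t)\ge\beta/2$.

Every Boolean function of the first $\log k$ variables is a codeword. Those that accept exactly $\lfloor t\rfloor$ assignments to these variables lie in the ball around zero, and their number is $\binom k{\lfloor t\rfloor}\ge(k/t)^{\lfloor t\rfloor}\ge2^{t\beta/4}$.

Next, put $r=\lfloor\frac12\log t\rfloor$ and $\ell=\log k-2r\ge\log(k/t)$. For each $x\in\F_2^r$ choose a linear subspace $V_x\subseteq\F_2^{n-r}$ of co-dimension $\ell$, and define $F(x,y)=\mathbf 1_{V_x}(y)$. This Boolean function is a sum of $2^r$ indicators of affine subspaces of co-dimension $r+\ell$. So it has at most $2^{2r+\ell}=k$ nonzero Fourier coefficients. It equals $1$ on a $2^{-\ell}\le\delta$ fraction of the inputs. Each $V_x$ can be chosen in at least $2^{\ell(n-r-\ell)}\ge2^{\ell\alpha}$ ways, which gives at least $2^{\sqrt t\,\alpha\beta/4}$ codewords in the ball. The larger of the two families has the required size.
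\end{proof}

\subsection{Learning Fourier-Sparse Boolean Functions}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
For $\delta=2^i\eps<1$ with $i\ge0$, consider the codewords whose relative distance from $F$ lies in $(\delta,2\delta]$. By~\eqref{eq:goal}, the logarithm of their number is $\delta\cdot O\big((k+\alpha\sqrt{k/\delta})\log(2/\delta)\big)$. This is at most $\delta q/2$ when the constant in $q$ is large enough. Each of them is consistent with the samples with probability at most $(1-\delta)^q\le2^{-\delta q}$. So the failure probability is at most $\sum_{i\ge0}2^{-2^i\eps q/2}=2^{-\Omega(\eps q)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} J.~Batson, D.~A. Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. {\em SIAM J. Comput.}, 41(6), 2012. arXiv:0808.0163.

\bibitem{BS} J.~Bruck and R.~Smolensky. Polynomial threshold functions, $AC^0$ functions, and spectral norms. {\em SIAM J. Comput.}, 21(1), 1992.

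\bibitem{BIK} W.~Burstein, A.~Iosevich, and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.

\bibitem{CP} E.~J. Cand\`es and Y.~Plan. A probabilistic and RIPless theory of compressed sensing. {\em IEEE Trans. Inform. Theory}, 57(11), 2011.

\bibitem{CMMMPS} S.~Chakraborty, N.~S. Mande, R.~Mittal, T.~Molli, M.~Paraashar, and S.~Sanyal. Tight Chang's-lemma-type bounds for Boolean functions. In {\em FSTTCS}, 2021. arXiv:2012.02335.

\bibitem{Chang} M.-C. Chang. A polynomial bound in Freiman's theorem. {\em Duke Math. J.}, 113(3), 2002.

\bibitem{GOSSW} P.~Gopalan, R.~O'Donnell, R.~A. Servedio, A.~Shpilka, and K.~Wimmer. Testing Fourier dimensionality and sparsity. {\em SIAM J. Comput.}, 40(4), 2011.

\bibitem{Green} B.~Green. Counting sets with small sumset, and the clique number of random Cayley graphs. {\em Combinatorica}, 25(3), 2005.

\bibitem{GS} B.~Green and T.~Sanders. Boolean functions with small spectral norm. {\em Geom. Funct. Anal.}, 18(1), 2008.

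\bibitem{HR} I.~Haviv and O.~Regev. The list-decoding size of Fourier-sparse Boolean functions. {\em ACM Trans. Comput. Theory}, 8(3), 2016. arXiv:1504.01649.

\bibitem{KM} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. {\em SIAM J. Comput.}, 22(6), 1993.

\bibitem{Mela} J.-F. M\'ela. Mesures $\varepsilon$-idempotentes de norme born\'ee. {\em Studia Math.}, 72, 1982.

\bibitem{Sanyal} S.~Sanyal. Fourier sparsity and dimension. {\em Theory of Computing}, 15(11), 2019.

\bibitem{STV} A.~Shpilka, A.~Tal, and B.~L. Volk. On the structure of Boolean functions with small spectral norm. {\em Comput. Complexity}, 26(1), 2017. arXiv:1304.0371.

\bibitem{TWXZ} H.~Y. Tsang, C.~H. Wong, N.~Xie, and S.~Zhang. Fourier sparsity, spectral norm, and the log-rank conjecture. In {\em FOCS}, 2013. arXiv:1304.1245.

\bibitem{Ye} Z.~Ye. Nearly optimal quantum sample complexity of learning Fourier-sparse Boolean functions. arXiv:2610.17648, 2026.

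\end{thebibliography}

\end{document}
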